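\documentclass[11pt, letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Cu}{{\cup}}

\tikzset{Box/.style={very thick, rounded corners}}
\tikzset{cable/.style={line width=3.5pt}}
\tikzset{lab/.style={fill=white,draw,thin,rectangle,rounded corners,inner sep=2pt,scale=.7}}
\newcommand{\dia}[1]{\vcenter{\hbox{\begin{tikzpicture}[scale=.62]#1\end{tikzpicture}}}}

\begin{document}

\title{Free Fisher information and the standard invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curran, Dabrowski and Shlyakhtenko proved that a planar algebra trace with finite free Fisher information generates a Jones tower of factors whose standard invariant is the given planar algebra. We give an elementary proof. The relative commutants are computed by applying the conjugate relation to one commutator and then summing over small spectral projections. No closable derivations, Dirichlet forms or symmetric enveloping algebras are needed.
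\end{abstract}

\maketitle

\section*{Introduction}

Guionnet, Jones and Shlyakhtenko \cite{gjs} attached to every subfactor planar algebra $\mc P$ a tower of graded algebras $Gr_k$ with a distinguished trace. They showed that the von Neumann algebras $M_k$ generated by this tower realize $\mc P$ as a standard invariant, and so reproved a theorem of Popa \cite{popa:lattice}. The shorter proofs in \cite{jsw,ks} use an orthogonalization which is special to that trace. Other traces on $Gr_k$ come from random matrix models \cite{gjsz}; for small perturbations of the distinguished trace, Nelson \cite{nelson} identified the resulting tower by free transport.

A criterion with no smallness assumption was found by Curran, Dabrowski and Shlyakhtenko \cite[\S\S3.2--3.3]{cds}. Their main theorem says that if $\mc P$ has loop parameter $\delta>1$ and the trace has finite free Fisher information, then every $M_k$ is a factor and $M_0\subset M_1$ has standard invariant $\mc P$.

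Their proof, the only one we know of, follows \cite{dab} and differentiates an arbitrary element of a relative commutant. Most of the work goes into making this legitimate. One first proves positivity of a trace on the symmetric enveloping algebra, by embedding $\mc P$ in a graph planar algebra. This gives Hilbert bimodules in which the derivations take values. One then computes the adjoints of these derivations to see that they are closable, and uses the completely positive resolvents of the associated Dirichlet forms, as in \cite{peterson}, to place the element in the domain of the closure. A relative tensor product argument finishes the computation. The operator-valued factoriality theorem of Lee \cite{lee} also follows the strategy of \cite{dab}.

Here we prove the same theorem (Theorems \ref{thm:commutants} and \ref{thm:tower}) without any of these steps. We use two elements $\Cu$ and $X$ of $Gr_1$. Given $a\in Gr_k$, we apply the conjugate relation to $[fwg,X]a$, where $w\in Gr_k$ and $f,g$ are polynomials in $\Cu$. The outcome is an identity
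\[
\tau(fwg\,\zeta)=\sum_{r=1}^m\tau(fc_r)\,\tau(gd_r),
\]
in which $\zeta\in L^2(M_k)$ is a nonzero multiple of $a$, up to a commutator with $X$ and an element of $P_k$. Now let $f=g$ run over $N$ spectral projections of $\Cu$, each of trace $1/N$, and add. The right side becomes $O(1/N)$. It follows that $\tau(Z\zeta)=0$ whenever $Z$ commutes with $\Cu$. If $Z$ also commutes with $X$, this forces $Z\in P_k$.

Several ingredients are borrowed. The use of the Jones--Wenzl idempotent to obtain a derivative which kills $\Cu$ is from \cite{cds}; it appears below as the vector $\eta$. Differentiating a commutator with a generator goes back to \cite{dab}, where the version closest to ours is credited to Peterson. Lemma \ref{lem:atoms} and the scalar case of \eqref{eq:parts} are due to Voiculescu \cite{voi}. For other uses of the conjugate relation on test polynomials see \cite{msw}. Cutting by fine partitions of unity is a classical device (see e.g.\ \cite{popa:kadison}), and the passage from relative commutants to the Jones tower follows \cite{gjs,jsw}. Our contribution is the identity above and its use in place of the theory of closable derivations. We assume no result of \cite{cds}; the only results quoted are standard facts about subfactors, stated in \S\ref{sec:standard}.

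The paper is organized as follows. Section \ref{sec:background} fixes notation. In \S\ref{sec:analysis} we prove the identity and compute $M_1'\cap M_k$. In \S\ref{sec:tower} we deduce factoriality and identify the standard invariant.

\section{Graded algebras and their traces}\label{sec:background}

\subsection{Background}
Let $\mc P=(P_n)_{n\ge0}$ be a subfactor planar algebra \cite{jones:pa} with loop parameter $\delta>1$. We will use that each $P_n$ is finite-dimensional, that the pairing of $P_n$ with itself which joins all strings is nondegenerate, and that $\mc P$ is spherical. The last property allows us to carry a string of a closed diagram across the point at infinity.

Our conventions are those of \cite{cds}. The space $P_{n,k}$ is a copy of $P_{n+k}$, drawn with $2n$ strings on top and $k$ strings on each side. The marked interval is the top left corner, and is unshaded. A general element and two special ones are
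\[
\dia{\draw[Box](0,0) rectangle (1.6,1);\node at (.8,.5){$y$};
 \draw[cable](0,.5)--node[lab]{$k$}(-1.4,.5);
 \draw[cable](1.6,.5)--node[lab]{$k$}(3,.5);
 \draw[cable](.8,1)--node[lab]{$2n$}(.8,2.2);}\in P_{n,k},
\qquad
\Cu=\dia{\draw[thick](0,.8)--(0,.4) arc(180:360:.4)--(.8,.8);}\in P_{1,0},
\qquad
X=\dia{\draw[thick](0,0) arc(-90:0:.8);\draw[thick](2.2,0) arc(270:180:.8);}\in P_{1,1}.
\]
Thick lines stand for parallel strings. Side strings are numbered from the top down. The top strings numbered $2j-1$ and $2j$ from the left form the \emph{$j$-th pair}.

The $*$-algebra $Gr_k=\bigoplus_{n\ge0}P_{n,k}$ has horizontal concatenation as its product and left-right reflection as its involution. It contains $P_k=P_{0,k}$. Adding a horizontal string at the bottom embeds $Gr_k$ in $Gr_{k+1}$, so we may regard $\Cu$ and $X$ as self-adjoint elements of $Gr_k$ for every $k\geq1$.

Let $T_n\in P_n$ be a sequence with $T_0=1$. For $y\in P_{n,k}$, let $\mc E(y)\in P_k$ be the result of attaching $T_n$ to the top strings of $y$. Let $\tau_k(y)$ be $\delta^{-k}$ times the diagram obtained by closing the side strings of $\mc E(y)$ beneath the box. These functionals are compatible with the inclusions, and we write $\tau$ for all of them.

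\begin{definition}
We call $\tau$ a \emph{positive bounded $\mc P$-trace} if each $\tau_k$ is a tracial state and $Gr_k$ acts boundedly in its GNS representation. The von Neumann algebra generated in this representation is denoted by $M_k$.
\end{definition}

Fix such a trace. We obtain trace-preserving inclusions $M_0\subset M_1\subset\cdots$. We do not assume that $\tau$ is faithful on $Gr_k$, and we use one letter for an element of $Gr_k$ and its image in $M_k$. On $P_k$ the trace is the faithful Markov trace, so $P_k$ embeds in $M_k$.

Note that $T_n$ is invariant under rotation by one pair. Indeed, for any $y\in P_{n-1,1}=P_n$, closing the side string of $Xy$ and of $yX$ gives two elements of $P_n$ which differ by this rotation, and $\tau(Xy)=\tau(yX)$. We may therefore mark any unshaded interval of $T_n$.

\subsection{Conditional expectations and Jones projections}
For $0\le i\le k$, let $A_{i,k}\subset P_k$ consist of the elements whose first $i$ strings run straight across. Then $A_{0,k}=P_k$ and $A_{k,k}=\C$, and $A_{i,k}$ commutes with $Gr_i$ by isotopy. Besides $\mc E$, we use two maps on $Gr_k$:
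\begin{itemize}
\item $E_i:Gr_k\to Gr_i$ closes the last $k-i$ side strings beneath the box and divides by $\delta^{k-i}$.
\item $\mc F_i:Gr_k\to A_{i,k}$ applies $\mc E$, closes the first $i$ side strings above the box, divides by $\delta^i$, and adds $i$ straight strings on top.
\end{itemize}
If $G$ is any of these three maps and $b$ lies in its range, then $\tau(by)=\tau(bG(y))$; for $\mc F_i$ this uses sphericality. Hence $\mc E$, $E_i$ and $\mc F_i$ induce the trace-preserving conditional expectations of $M_k$ onto $P_k$, $M_i$ and $A_{i,k}$.

Let $e_i\in P_{i+1}$ be $\delta^{-1}$ times the diagram in which strings $i$ and $i+1$ turn back on both sides and all others run straight across. The usual isotopies give, for $e=e_{k+1}$,
\begin{equation}\label{eq:jones}
exe=E_k(x)e,\qquad ye=\delta^2E_{k+1}(ye)e,\qquad E_{k+1}(e)=\delta^{-2},
\end{equation}
first for $x\in Gr_{k+1}$, $y\in Gr_{k+2}$, and then by normality for $x\in M_{k+1}$, $y\in M_{k+2}$. Likewise, for $1\le i<k$ and $z\in A_{i,k}$,
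\begin{equation}\label{eq:dualjones}
e_ize_i=\mc F_{i+1}(z)e_i,\qquad \mc F_i(e_i)=\delta^{-2}.
\end{equation}

\section{Free analysis on graded algebras}\label{sec:analysis}

\subsection{The conjugate relation}
Fix $k\geq1$. For $y\in P_{n,k}$ and $1\le j\le n$, define two numbers
\[
S_j(y)=\delta^{-k}\,\dia{
 \draw[Box](0,0) rectangle (5,1);\node at (2.5,.5){$y$};
 \draw[Box](.1,1.4) rectangle (1.95,2.25);\node at (1.03,1.8){$T_{j-1}$};
 \draw[Box](3.05,1.4) rectangle (4.9,2.25);\node at (3.98,1.8){$T_{n-j}$};
 \draw[cable](1,1)--(1,1.4);\draw[cable](4,1)--(4,1.4);
 \draw[thick,rounded corners](0,.75)--(-.45,.75)--(-.45,2.65)--(2.3,2.65)--(2.3,1);
 \draw[thick,rounded corners](5,.75)--(5.45,.75)--(5.45,2.65)--(2.7,2.65)--(2.7,1);
 \draw[cable,rounded corners](0,.3)--(-.45,.3)--(-.45,-.55)--(5.45,-.55)--(5.45,.3)--(5,.3);
 \node[lab] at (2.5,-.55){$k-1$};}\ ,
\qquad
C_j(y)=\delta^{-k}\,\dia{
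 \draw[Box](0,0) rectangle (5,1);\node at (2.5,.5){$y$};
 \draw[Box](.1,1.4) rectangle (1.95,2.25);\node at (1.03,1.8){$T_{j-1}$};
 \draw[Box](3.05,1.4) rectangle (4.9,2.25);\node at (3.98,1.8){$T_{n-j}$};
 \draw[cable](1,1)--(1,1.4);\draw[cable](4,1)--(4,1.4);
 \draw[thick](2.3,1)--(2.3,1.3) arc(180:0:.2)--(2.7,1);
 \draw[cable,rounded corners](0,.5)--(-.45,.5)--(-.45,-.55)--(5.45,-.55)--(5.45,.5)--(5,.5);
 \node[lab] at (2.5,-.55){$k$};}\ .
\]
In both diagrams the pairs before the $j$-th are attached to $T_{j-1}$, and those after it to $T_{n-j}$. In $S_j$ the two strings of the $j$-th pair are joined to the first side strings. In $C_j$ they are joined to each other.

\begin{definition}[{\cite[\S3]{cds}}]
The trace $\tau$ has \emph{finite free Fisher information}, written $\Phi^*(\tau)<\infty$, if there is a vector $\xi\in L^2(M_1)$, the \emph{conjugate variable}, such that
\begin{equation}\label{eq:conj}
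\delta\,\tau(\xi y)=\sum_{j=1}^nS_j(y)\qquad(n\geq 0,\ y\in P_{n,1}).
\end{equation}
\end{definition}

In the notation of \cite{cds}, the right side of \eqref{eq:conj} is $\delta\,(\tau_1\boxtimes\tau_1^{op})(\partial y)$. For the rest of this section we assume that $\xi$ exists, and we set
\[
\eta=\delta\,(\xi-E_0\xi)\in L^2(M_1),\qquad \Theta=\delta\mc F_1-\delta^{-1}\mc E.
\]
We call $S_j(y)-\delta^{-1}C_j(y)$ the \emph{contribution} of the $j$-th pair of $y$.

\begin{lemma}\label{lem:contrib}
Let $y\in P_{n,k}$, and let $b,c\in Gr_k$ be homogeneous.
\begin{enumerate}
\item[(a)] $\tau(\eta y)$ is the sum of the contributions of the $n$ pairs of $y$.
\item[(b)] If $y=b\,\Cu\,c$, the pair of the displayed factor $\Cu$ contributes $0$.
\item[(c)] If $y=bXc$, the pair of the displayed factor $X$ contributes $\tau(\Theta(b)c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\tau(\eta y)=\delta\tau(\xi E_1(y))-\delta\tau(\xi E_0(y))$, and we apply \eqref{eq:conj} to both terms. By definition $S_j(E_1(y))=S_j(y)$. In $S_j(E_0(y))$, with $E_0(y)$ viewed in $Gr_1$, the two strings of the $j$-th pair are joined by an arc which runs around the whole diagram. Carrying it across infinity gives $S_j(E_0(y))=\delta^{-1}C_j(y)$.

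(b) Let the pair in question be the $j$-th. The boxes $T_{j-1}$ and $T_{n-j}$ turn $b$ and $c$ into $\mc E(b)$ and $\mc E(c)$. In $S_j$ the cup joins the first side strings to each other, while in $C_j$ it becomes a closed loop. Thus
\begin{equation}\label{eq:cup}
S_j(b\,\Cu\,c)=\tau(\mc E(b)\mc E(c)),\qquad C_j(b\,\Cu\,c)=\delta\,\tau(\mc E(b)\mc E(c)).
\end{equation}

(c) In $S_j$ the first side string of $\mc E(b)$ is closed above it, and so is that of $\mc E(c)$. The other $k-1$ strings are closed beneath the product. In $C_j$ the cap turns $X$ into the identity. Thus
\[
S_j(bXc)=\delta^{-k}\cdot\delta^{2}\cdot\delta^{k-1}\tau(\mc F_1(b)\mc F_1(c))=\delta\,\tau(\mc F_1(b)c),\qquad C_j(bXc)=\tau(\mc E(b)c).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:atoms}
The spectral measure $\mu$ of $\Cu$ has no atoms.
\end{lemma}

\begin{proof}
By \eqref{eq:conj} and \eqref{eq:cup}, $\delta\tau(\xi\,\Cu^n)=\sum_{j=1}^n\tau(\Cu^{j-1})\tau(\Cu^{n-j})$. So for every polynomial $h$,
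\[
\delta\,\tau(\xi h(\Cu))=\iint\frac{h(s)-h(t)}{s-t}\,d\mu(s)\,d\mu(t),
\]
where the integrand is $h'(s)$ on the diagonal. Let $I$ be an interval of length $L>0$ which contains the spectrum of $\Cu$, and let $\lambda\in I$. The polynomials $h_n(s)=\int_\lambda^s(1-(t-\lambda)^2/L^2)^n\,dt$ are increasing on $I$, tend to $0$ uniformly on $I$, and satisfy $h_n'(\lambda)=1$. Hence $\mu(\{\lambda\})^2\le\delta\,\tau(\xi h_n(\Cu))\to0$.
\end{proof}

\subsection{A commutator identity}
The next lemma is the main step.

\begin{lemma}\label{lem:identity}
For each homogeneous $a\in Gr_k$ there is an $a'\in Gr_k$ such that the vector
\[
\zeta=(\delta-\delta^{-1})a-\Theta(a)+[X,\,a\eta-a']\in L^2(M_k)
\]
has the following property. For each homogeneous $w\in Gr_k$ there are finitely many $c_r,d_r\in Gr_0$ with
\begin{equation}\label{eq:identity}
\tau(fwg\,\zeta)=\sum_{r=1}^m\tau(fc_r)\,\tau(gd_r)\qquad\text{for all }f,g\in W^*(\Cu).
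\end{equation}
\end{lemma}

\begin{proof}
Let $a\in P_{n,k}$, and put
\begin{equation}\label{eq:parts}
a'=\sum_{i=1}^n\left(\,\dia{
 \draw[Box](0,0) rectangle (4.4,1);\node at (2.2,.5){$a$};
 \draw[cable](0,.5)--node[lab]{$k$}(-1.2,.5);
 \draw[cable](.7,1)--node[lab]{$2i-2$}(.7,3.1);
 \draw[Box](2.5,1.4) rectangle (4.35,2.25);\node at (3.43,1.8){$T_{n-i}$};
 \draw[cable](3.4,1)--(3.4,1.4);
 \draw[thick,rounded corners](2.15,1)--(2.15,2.6)--(4.8,2.6)--(4.8,.75)--(4.4,.75);
 \draw[thick,rounded corners](1.8,1)--(1.8,2.95)--(5.2,2.95)--(5.2,.95)--(6.6,.95);
 \draw[cable](4.4,.3)--node[lab]{$k-1$}(6.6,.3);}
\ -\ \delta^{-1}\,\dia{
 \draw[Box](0,0) rectangle (4.4,1);\node at (2.2,.5){$a$};
 \draw[cable](0,.5)--node[lab]{$k$}(-1.2,.5);
 \draw[cable](.7,1)--node[lab]{$2i-2$}(.7,3.1);
 \draw[Box](2.5,1.4) rectangle (4.35,2.25);\node at (3.43,1.8){$T_{n-i}$};
 \draw[cable](3.4,1)--(3.4,1.4);
 \draw[thick](1.8,1)--(1.8,1.3) arc(180:0:.175)--(2.15,1);
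 \draw[cable](4.4,.5)--node[lab]{$k$}(5.6,.5);}\,\right).
\end{equation}
Multiply either diagram on the left by a homogeneous $b\in Gr_k$ and apply $\tau$. If the $i$-th pair of $a$ is the $j$-th pair of $ba$, the second diagram gives $C_j(ba)$. The first gives $S_j(ba)$, once the outermost closing string is carried across infinity. So in any product $ba$, the pairs of $a$ together contribute $\tau(ba')$.

Both sides of \eqref{eq:identity} are bilinear and separately $\sigma$-weakly continuous in $f$ and $g$. It is therefore enough to treat $f=\Cu^s$ and $g=\Cu^t$, with $c_r,d_r$ independent of $s$ and $t$. Put $v=fwg$. We compute $\tau(\eta\,vXa)-\tau(\eta\,Xva)$ by Lemma \ref{lem:contrib}, sorting the pairs by the factor they belong to.
\begin{enumerate}
\item The pairs of $f$ and $g$ contribute $0$.
\item The pair of $X$ contributes $\tau(\Theta(v)a)-\tau(\Theta(1)va)=\tau(v\Theta(a))-(\delta-\delta^{-1})\tau(va)$.
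\item The pairs of $a$ contribute $\tau([v,X]a')$.
\item The pairs of $w$ contribute a sum $\sum_r\tau(fc_r)\tau(gd_r)$ of the required form.
\end{enumerate}
Only (4) remains to be checked. Fix a pair of $w$, and consider its diagram $S_j$ or $C_j$ for one of the products $vXa$, $Xva$. The factor $f$ lies to the left of this pair and $g$ lies to the right. So the cups of $f$ are attached to the left $T$-box and to nothing else, and those of $g$ to the right $T$-box and to nothing else. Absorb the cups into these boxes, and mark the intervals where they were attached. We get elements $T^f\in P_p$ and $T^g\in P_q$, whose pairings with $c\in P_p$ and $d\in P_q$ are
\[
\langle T^f,c\rangle=\tau(fc),\qquad \langle T^g,d\rangle=\tau(gd).
\]
Neither the integers $p,q$ nor the rest of the diagram depend on $s,t$. The diagram is thus the value at $(T^f,T^g)$ of a fixed bilinear form on $P_p\times P_q$. Since these spaces are finite-dimensional and the pairings are nondegenerate, that form is a finite sum $\sum_r\langle\,\cdot\,,c_r\rangle\langle\,\cdot\,,d_r\rangle$. This proves (4), as the number of such diagrams depends only on $w$.

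Adding (1)--(4), we find
\[
\tau\bigl([v,X](a\eta-a')\bigr)+(\delta-\delta^{-1})\tau(va)-\tau(v\Theta(a))=\sum_r\tau(fc_r)\tau(gd_r).
\]
By traciality the left side is $\tau(v\zeta)$.
\end{proof}

\subsection{Application: The commutant of \texorpdfstring{$\Cu$}{the cup} and \texorpdfstring{$X$}{X}}

\begin{theorem}\label{thm:two}
Assume that $\delta>1$ and $\Phi^*(\tau)<\infty$, and let $k\geq1$. If $Z\in M_k$ commutes with $\Cu$ and $X$, then $Z\in A_{1,k}$.
\end{theorem}

\begin{proof}
Let $a$ and $\zeta$ be as in Lemma \ref{lem:identity}. By Lemma \ref{lem:atoms}, for each $N$ there are projections $p_1,\dots,p_N\in W^*(\Cu)$ of trace $1/N$ with sum $1$. Put $\zeta_N=\sum_ip_i\zeta p_i$, so that $\|\zeta_N\|_2\le\|\zeta\|_2$. For homogeneous $w\in Gr_k$, equation \eqref{eq:identity} gives
\[
|\tau(w\zeta_N)|\le\sum_{i=1}^N\sum_{r=1}^m|\tau(p_ic_r)|\,|\tau(p_id_r)|\le\frac1N\sum_{r=1}^m\|c_r\|\,\|d_r\|.
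\]
Hence $\zeta_N\to0$ weakly in $L^2(M_k)$. As $Z$ commutes with each $p_i$, we have $\tau(Z\zeta)=\tau(Z\zeta_N)$ for all $N$, and so $\tau(Z\zeta)=0$.

As $Z$ commutes with $X$, the commutator in $\zeta$ does not affect $\tau(Z\zeta)$. Therefore $(\delta-\delta^{-1})\tau(Za)=\tau(\Theta(Z)a)$ for all $a$, that is,
\[
(\delta-\delta^{-1})Z=\delta\mc F_1(Z)-\delta^{-1}\mc E(Z).
\]
The right side lies in $P_k$ and $\delta>1$, so $Z=\mc E(Z)$. The same equation now reads $Z=\mc F_1(Z)$.
\end{proof}

\section{The tower of factors}\label{sec:tower}

\subsection{Application: Factoriality and higher relative commutants}

\begin{theorem}\label{thm:commutants}
Let $\mc P$ be a subfactor planar algebra with $\delta>1$, and let $\tau$ be a positive bounded $\mc P$-trace with $\Phi^*(\tau)<\infty$. Then
\[
M_i'\cap M_k=A_{i,k}\qquad(0\le i\le k).
\]
In particular, every $M_k$ is a II$_1$ factor and $M_0'\cap M_k=P_k$.
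\end{theorem}

\begin{proof}
We already know that $A_{i,k}\subset M_i'\cap M_k$. For $i=1$ the opposite inclusion is Theorem \ref{thm:two}. Suppose it holds for some $1\le i<k$, and let $z\in M_{i+1}'\cap M_k$. Then $z$ lies in $A_{i,k}$ and commutes with $e_i$, so $ze_i=\mc F_{i+1}(z)e_i$ by \eqref{eq:dualjones}. Applying $\mc F_i$ gives $z=\mc F_{i+1}(z)$. This settles all $i\geq1$. Taking $i=k$, we see that $M_k$ is a factor for $k\geq1$.

For $i=0$, define $\theta:Gr_k\to Gr_{k+2}$ by
\[
\theta(x)=\delta^{-1}\,\dia{
 \draw[Box](0,0) rectangle (1.6,1);\node at (.8,.5){$x$};
 \draw[cable](0,.5)--node[lab]{$k$}(-1.6,.5);
 \draw[cable](1.6,.5)--node[lab]{$k$}(3.2,.5);
 \draw[cable](.8,1)--(.8,2.5);
 \draw[thick](-1.6,1.3)--(-.9,1.3) arc(-90:90:.4)--(-1.6,2.1);
 \draw[thick](3.2,1.3)--(2.5,1.3) arc(270:90:.4)--(3.2,2.1);}\ .
\]
This is a $*$-isomorphism onto $e_1Gr_{k+2}e_1$ which multiplies the trace by $\delta^{-2}$ and respects the inclusions. It therefore extends to an isomorphism $M_k\to e_1M_{k+2}e_1$, which maps $M_0$ onto $e_1M_2e_1$ and $P_k$ onto $e_1P_{k+2}e_1$.

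Since $M_2$ is a finite factor, it contains partial isometries $v_1=e_1,v_2,\dots,v_l$ with $v_j^*v_j\le e_1$ and $\sum_jv_jv_j^*=1$. Let $z\in M_0'\cap M_k$ and put $\tilde z=\sum_jv_j\theta(z)v_j^*$. For $x\in M_2$, the elements $v_i^*xv_j\in e_1M_2e_1$ commute with $\theta(z)$, so
\[
x\tilde z=\sum_{i,j}v_i(v_i^*xv_j)\theta(z)v_j^*=\sum_{i,j}v_i\theta(z)(v_i^*xv_j)v_j^*=\tilde zx.
\]
Thus $\tilde z\in M_2'\cap M_{k+2}\subset P_{k+2}$, and $\theta(z)=e_1\tilde ze_1\in\theta(P_k)$. Hence $z\in P_k$. For $k=0$ this says that $M_0$ is a factor. Finally, each $M_k$ is infinite-dimensional by Lemma \ref{lem:atoms}, and so is of type II$_1$.
\end{proof}

\subsection{Application: The standard invariant}\label{sec:standard}
Let $N_0\subset N_1$ be II$_1$ factors. We recall three standard facts.
\begin{enumerate}
\item[(i)] If the basic construction $N_2=\langle N_1,e_1\rangle$ is finite, then $[N_1:N_0]=\tau(e_1)^{-1}$ \cite[\S3.1]{jones:index}.
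\item[(ii)] An inclusion of finite index is extremal if and only if the trace-preserving expectation of $e_1$ onto $N_1'\cap N_2$ is a scalar (\cite[\S4]{pp}, \cite[1.2.5]{popa:amenable}).
\item[(iii)] Suppose the inclusion is extremal of index $\delta^2$, with Jones tower $(N_k)$ and Jones projections $e_k\in N_{k+1}$. Then the tower of $*$-algebras $(N_0'\cap N_k)_{k\geq0}$ has exactly one structure of spherical planar algebra with the following properties. The turn-back diagrams are the elements $\delta e_k$. Closing the last string, the first string, or all strings of a $k$-box gives $\delta E_{N_{k-1}}$, $\delta E_{N_1'\cap N_k}$, or $\delta^k\tau$, respectively \cite[Theorem 4.2.1]{jones:pa}. This planar algebra is the standard invariant.
\end{enumerate}

\begin{theorem}\label{thm:tower}
Under the hypotheses of Theorem \ref{thm:commutants}, $M_0\subset M_1$ is an extremal subfactor of index $\delta^2$. Its Jones tower is $(M_k)_{k\geq0}$, with Jones projections $e_k$, and its standard invariant is $\mc P$.
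\end{theorem}

\begin{proof}
Let $k\geq0$ and $e=e_{k+1}$. By \eqref{eq:jones}, $M_{k+2}e=M_{k+1}e$. So $M_{k+1}eM_{k+1}$ spans a nonzero ideal in the factor $M_{k+2}$, and $M_{k+2}$ is generated by $M_{k+1}$ and $e$.

Again by \eqref{eq:jones}, the map $x\mapsto\delta xe$ extends to a unitary from $L^2(M_{k+1})$ onto $L^2(M_{k+2})e$. It commutes with the left action of $M_{k+1}$, and it carries the projection onto $L^2(M_k)$ to left multiplication by $e$. The factor $M_{k+2}$ acts faithfully on $L^2(M_{k+2})e$. Hence $M_{k+2}$ is the basic construction for $M_k\subset M_{k+1}$, with Jones projection $e$, and the index is $\delta^2$ by (i).

By Theorem \ref{thm:commutants}, $M_0'\cap M_k=P_k$ as a tower of $*$-algebras, and the expectation onto $M_1'\cap M_k$ is $\mc F_1$. Since $\mc F_1(e_1)=\delta^{-2}$, the inclusion is extremal by (ii). The definitions of $e_k$, $E_{k-1}$, $\mc F_1$ and $\tau$ say that the planar structure of $\mc P$ has the properties listed in (iii). So $\mc P$ is the standard invariant.
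\end{proof}

\begin{remark}
The theorems remain true if \eqref{eq:conj} holds with $\xi\in L^1(M_1)$. Only the convergence of $\zeta_N$ in Theorem \ref{thm:two} needs a different justification. Take $N$ to be a power of $2$ and choose the partitions to refine one another. The maps $y\mapsto\sum_ip_iyp_i$ are then decreasing orthogonal projections on $L^2(M_k)$ and contractions on $L^1(M_k)$. So $\zeta_N$ converges in $L^1(M_k)$. Its limit annihilates $Gr_k$ by the same estimate as before, and is therefore $0$.
\end{remark}

\end{document}
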